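\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SMV}{\mathcal{SMV}}
\newcommand{\tr}[1]{[\![#1]\!]}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lead}{lt}

\begin{document}

\title{Generators and decidability for MV-algebras with internal state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent all subdirectly irreducible MV-algebras with internal state (SMV-algebras) by means of weighted diagonal algebras over a Hahn field. From this we obtain a single generator of the variety of SMV-algebras, and we prove that its universal theory is decidable in polynomial space. Its equational theory is $\forall\R$-hard. We also show that the variety is not generated by the algebras whose state is real-valued, and that no finite set of further axioms repairs this.
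\end{abstract}

\maketitle

\section{Introduction}

A \emph{state} on an MV-algebra, in the sense of Mundici \cite{Mus}, is a normalized additive map into $[0,1]$. It plays the role of an expected value for many-valued events. Flaminio and Montagna \cite{FM} replaced this map by a unary operation $\tau$ of the algebra. The resulting \emph{SMV-algebras} form a variety $\SMV$, which is the algebraic semantics of a probabilistic logic with nested modalities. If the image of $\tau$ is simple, then $\tau$ is an ordinary real-valued state, and we call the algebra \emph{standard}.

The best understood SMV-algebras are the \emph{SMMV-algebras} of Di Nola and Dvure\v{c}enskij \cite{DiDv}, in which $\tau$ is an endomorphism. They correspond to extremal states. Dvure\v{c}enskij, Kowalski and Montagna \cite{DKM} found a criterion for the subdirect irreducibility of an SMV-algebra, and for SMMV-algebras they proved the following (Theorems 3.9, 5.4 and 5.5 there):

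(a) Every subdirectly irreducible SMMV-algebra embeds into a product of two chains with the diagonal operator $\tau(x,y)=(x,x)$.

(b) The diagonal algebra on $[0,1]^2$ generates the variety of SMMV-algebras.

(c) The equational theory of SMMV-algebras is decidable.

Botur and Dvure\v{c}enskij \cite{BD} extended (a) and (b) to idempotent endomorphisms of algebras of any type. These arguments use the embedding $a\mapsto(\tau(a),a)$, which is a homomorphism only when $\tau$ is one. General states have been studied mostly in settings where $\tau$ cannot be nested. For the logic of that kind Flaminio \cite{Fl} proved completeness with respect to real-valued states, and a two-sorted algebraic theory is developed in \cite{KM,LNS}. With nesting, the complexity of the real-valued semantics is treated in \cite{FM2}. Whether the standard algebras generate $\SMV$ is the \emph{standard completeness problem}, which goes back to \cite{FM}. To our knowledge, both this problem and the decidability of $\SMV$ have remained open.

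Our aim is to obtain (a), (b) and (c) without the hypothesis that $\tau$ is an endomorphism, and to settle these two problems. We replace the diagonal operator by a weighted mean $\varphi_1(x_1)+\dots+\varphi_m(x_m)$, whose weights are order-preserving additive maps with sum the identity. Let $\mathbf M$ be the unit interval of the Hahn field $\R((t^{\Q}))$. We prove:

(1) Every subdirectly irreducible SMV-algebra embeds into an ultraproduct of quotients of weighted diagonal algebras over $\mathbf M$ (Theorem \ref{representation}).

(2) $\SMV$ is generated by a Boolean power of $\mathbf M$ with an explicit internal state (Theorem \ref{generator}).

(3) The universal theory of $\SMV$ is in PSPACE (Theorem \ref{decidable}). Its equational theory is at least as hard as the universal theory of the real field (Theorem \ref{hard}).

(4) Standard completeness fails, and it cannot be restored by finitely many axioms or rules (Theorem \ref{nfb}). Even the algebras with finitely many congruences do not generate $\SMV$ (Theorem \ref{dcc}). So the infinitely many orders of infinitesimals in $\mathbf M$ are needed.

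Section 2 fixes notation, and Section 3 contains the extension lemmas for positive maps on which the rest depends. Section 4 gives the representation and the generator, and Section 5 the decision procedure. Section 6 deals with standard algebras and the lower bound. It ends with two problems, one of which is the exact complexity in (3).

\section{Preliminaries}

Our references are \cite{BS} for Universal Algebra, \cite{CDM} for MV-algebras and \cite{Fu} for ordered groups. All groups are abelian. A map between partially ordered groups is \emph{positive} if it is additive and order-preserving. An \emph{ordered space} is a linearly ordered vector space over $\Q$.

For an element $u\ge0$ of a lattice ordered group $G$, we write $\Gamma(G,u)$ for the MV-algebra on $[0,u]$ with $x\oplus y=(x+y)\wedge u$ and $\neg x=u-x$. There $x\odot y=(x+y-u)\vee0$ and $x\ominus y=(x-y)\vee0$. Every MV-algebra has this form with $u$ a strong unit. Sums and multiples such as $nx$ are always taken in the group. For each affine form $\ell$ with integer coefficients there is an MV-term $\tr{\ell}$ whose value is $(\ell\vee0)\wedge u$, the constant $1$ being read as $u$ \cite[Chapter 3]{CDM}.

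\begin{definition}
An \emph{SMV-algebra} $(\mathbf A,\tau)$ is an MV-algebra with a unary operation satisfying
\begin{gather*}
\tau(1)=1,\qquad \tau(\neg x)=\neg\tau(x),\qquad
\tau(\tau(x)\oplus\tau(y))=\tau(x)\oplus\tau(y),\\
\tau(x\oplus y)=\tau(x)\oplus\tau(y\ominus(x\odot y)).
\end{gather*}
It is \emph{$\tau$-linear} if $\tau(\mathbf A)$ is a chain, and \emph{standard} if $\tau(\mathbf A)$ is a nontrivial simple MV-algebra.
\end{definition}

\begin{lemma}\label{known}
{\rm (See \cite{FM} for (1) and (2), and \cite[Sections 2, 3]{KM} for (3).)} Let $(\mathbf A,\tau)$ be an SMV-algebra, where $\mathbf A=\Gamma(G,u)$ and $u$ is a strong unit.
\begin{enumerate}
\item $\tau(\mathbf A)$ is a subalgebra fixed pointwise by $\tau$. Congruences of $(\mathbf A,\tau)$ correspond to ideals closed under $\tau$.
\item If $(\mathbf A,\tau)$ is subdirectly irreducible, then it is $\tau$-linear.
\item $\tau$ extends to a positive retraction of $G$ onto the lattice ordered subgroup $H$ with $\tau(\mathbf A)=\Gamma(H,u)$. In the $\tau$-linear case, $H$ is linearly ordered.
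\end{enumerate}
\end{lemma}

Let $\K=\R((t^{\Q}))$ be the field of real series $x=\sum_{\gamma\in\Q}x_\gamma t^\gamma$ with well-ordered support. For $x\ne0$, let $v(x)$ be the least exponent in the support, and let $\lead(x)=x_{v(x)}t^{v(x)}$ be the leading term. We put $v(0)=\infty$. The field is ordered by the sign of the leading coefficient, and we set
\[\mathbf M=\Gamma(\K,1).\]

We use two classical facts. First, by Hahn's theorem, an ordered space of dimension at most $e$ embeds into the lexicographic power $\R^e$, which in turn embeds into $\K$. Second, $\K$ is \emph{spherically complete}: every chain of balls $\{x:v(x-a)\ge\gamma\}$ has a common point. Indeed, such balls prescribe compatible initial parts of a series, and the union of these parts has well-ordered support.

\section{Extensions of positive maps}

In this section we show that a decomposition of the identity into positive maps, given on a finite-dimensional subspace of $\K$, extends to all of $\K$. We begin with the extension argument of M. Riesz, in a form where the range may grow.

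\begin{lemma}\label{riesz}
Let $E$ be a partially ordered $\Q$-vector space, and let $\sigma$ be a positive map from a subspace $F$ into an ordered space $H$. Then $\sigma$ extends to a positive map from $E$ into an ordered space containing $H$.
\end{lemma}

\begin{proof}
Let $e\in E\setminus F$. Consider the conditions $\sigma(f)\le z$ for $f\le e$, and $z\le\sigma(f)$ for $f\ge e$, where $f\in F$. Any finitely many of them have a solution in $H$. By compactness, all of them have a solution $z$ in an ordered space containing $H$. Then $f+qe\mapsto\sigma(f)+qz$ is positive on $F+\Q e$. Transfinite induction completes the proof.
\end{proof}

\begin{definition}
An additive map $\chi:\K\to\K$ is \emph{regular} if there are an initial segment $I$ of $\Q$, an order isomorphism $\pi:I\to\Q$, and reals $c_\gamma>0$ for $\gamma\in I$, such that whenever $\lead(x)=rt^\gamma$ we have
\[
\lead(\chi(x))=c_\gamma r\,t^{\pi(\gamma)}\ \text{ if }\gamma\in I,
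\qquad \chi(x)=0\ \text{ if }\gamma\notin I.
\]
\end{definition}

A regular map is positive, and it is injective exactly when $I=\Q$.

\begin{lemma}\label{regular}
{\rm (1)} Regular maps are surjective.

{\rm (2)} The sum of two regular maps is regular.

{\rm (3)} Let $W$ be a finite-dimensional $\Q$-subspace of $\K$. Every nonzero positive map $\varphi:W\to\K$ has a regular extension, which is injective if $\varphi$ is.
\end{lemma}

\begin{proof}
(1) Given $y\neq0$, put $B_\gamma=\{x:v(y-\chi(x))\ge\gamma\}$. Since $v(\chi(z))\ge\gamma$ iff $v(z)\ge\pi^{-1}(\gamma)$, the nonempty sets $B_\gamma$ form a chain of balls. Let $x$ be a common point. Suppose that $y-\chi(x)$ is nonzero, with leading term $rt^{\pi(\gamma)}$. Then $x+(r/c_\gamma)t^\gamma$ lies in some $B_{\gamma'}$ with $\gamma'>\pi(\gamma)$, and $x$ does not. This contradiction shows that $\chi(x)=y$.

(2) Let the two maps have data $I,\pi$ and $I',\pi'$. Give $\pi$ and $\pi'$ the value $\infty$ outside their domains. Then $\min(\pi,\pi')$ is strictly increasing on $I\cup I'$. It is onto $\Q$, since it takes the value $\gamma$ at $\max(\pi^{-1}(\gamma),\pi'^{-1}(\gamma))$. The two images of an element never have opposite signs, so their leading terms do not cancel. The claim follows.

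(3) Let $F$ be the finite set $v(W\setminus\{0\})$. Take positive $w,w'\in W$ with leading terms $rt^\gamma$ and $r't^{\gamma'}$. If $\gamma<\gamma'$, then $0\le n\varphi(w')\le\varphi(w)$ for all $n$. If $\gamma=\gamma'$, then $p\varphi(w)\le\varphi(w')\le q\varphi(w)$ for all rationals $p<r'/r<q$. Hence there are a nonempty initial segment $F_0$ of $F$, a strictly increasing map $\pi:F_0\to\Q$ and reals $c_\gamma>0$ such that, for $w\in W$ with $\lead(w)=rt^\gamma$,
\[
\lead(\varphi(w))=c_\gamma r\,t^{\pi(\gamma)}\ \text{ if }\gamma\in F_0,
\qquad \varphi(w)=0\ \text{ otherwise}.
\]
Let $I$ be the set of rationals smaller than every element of $F\setminus F_0$. Thus $I=\Q$ if $\varphi$ is injective. As $I$ is countable, dense and without endpoints, $\pi$ extends to an order isomorphism $I\to\Q$. Put $c_\gamma=1$ on $I\setminus F_0$, and define the regular map
\[\psi(x)=\sum_{\gamma\in I}c_\gamma x_\gamma t^{\pi(\gamma)}.\]

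Next we construct a projection $P:\K\to W$ with $v(Px)\ge v(x)$. For $\gamma\in F$, let $W_\gamma=\{w_\gamma:w\in W,\ v(w)\ge\gamma\}$, and choose a $\Q$-linear complement $C_\gamma$ of $W_\gamma$ in $\R$. The subspace
\[C=\{x\in\K:x_\gamma\in C_\gamma\text{ for all }\gamma\in F\}\]
has codimension $\sum_\gamma\dim W_\gamma=\dim W$. If $0\ne w\in W$ and $c\in C$, then $w+c$ has a nonzero coefficient at $v(w)$. So $\K=W\oplus C$, and the projection $P$ along $C$ is as required.

The map $\chi=\psi+(\varphi-\psi)P$ extends $\varphi$. If $v(x)\notin I$, both summands vanish at $x$. If $v(x)\in I$, then $v((\varphi-\psi)Px)>\pi(v(x))$, because $\varphi(Px)$ and $\psi(Px)$ either both vanish or have the same leading term, of exponent at least $\pi(v(x))$. Hence $\chi$ is regular, with the same data as $\psi$.
\end{proof}

\begin{theorem}\label{extension}
Let $W$ be a finite-dimensional $\Q$-subspace of $\K$, and let $\varphi_1,\dots,\varphi_m:W\to\K$ be nonzero positive maps. Suppose that $\varphi_1+\dots+\varphi_k$ is the inclusion of $W$, where $k\le m$. Then the $\varphi_i$ extend to surjective positive maps $\K\to\K$, the first $k$ of which add up to the identity.
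\end{theorem}

\begin{proof}
The kernels of $\varphi_1,\dots,\varphi_k$ are convex in $W$, so they form a chain. Their intersection is zero, so one of these maps is injective. Take regular extensions $\chi_i$ as in Lemma \ref{regular}(3). Then $\sigma=\chi_1+\dots+\chi_k$ is regular and injective. Hence it is an order automorphism of the group $\K$, and it fixes $W$ pointwise. The maps $\chi_i\sigma^{-1}$ have the required properties.
\end{proof}

\section{Subdirectly irreducible SMV-algebras and generators}

We introduce weighted diagonal algebras and show that their quotients contain a copy of every finite part of a $\tau$-linear algebra. The representation theorem and the generator follow from this.

\begin{definition}
A \emph{weight system} on a linearly ordered group $H$ is a tuple $\varphi=(\varphi_1,\dots,\varphi_m)$ of positive maps $H\to H$ whose sum is the identity. For $\mathbf C=\Gamma(H,u)$, the \emph{weighted diagonal algebra} $D_\varphi(\mathbf C)$ is $\mathbf C^m$ with
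\[
\tau(x_1,\dots,x_m)=(h,\dots,h),\qquad h=\varphi_1(x_1)+\dots+\varphi_m(x_m).
\]
We denote by $\mathcal W$ the set of all $D_\varphi(\mathbf M)$, where $\varphi$ is a weight system on $\K$.
\end{definition}

Here $\tau$ is the restriction of a positive retraction of $H^m$ onto its diagonal. Since $x\oplus y=x+(y\ominus(x\odot y))$, it follows that $D_\varphi(\mathbf C)$ is a $\tau$-linear SMV-algebra. The system $(\mathrm{id},0)$ gives the diagonal algebra $D(\mathbf C)$ of \cite{DKM}.

A \emph{flat system} $\Sigma$ in the variables $x_1,\dots,x_n$ consists of the equation $x_1=1$ and finitely many conditions of the forms
\[
x_a=x_b\oplus x_c,\qquad x_a=\neg x_b,\qquad x_a=\tau(x_b),\qquad x_a\ne x_b.
\]
By naming subterms, any finite system of equations and inequations can be made flat in polynomial time. Let $p$ be the number of inequations in $\Sigma$. Let $T$ consist of $1$ and of all $a$ for which $\Sigma$ contains a condition $x_a=\tau(x_b)$.

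\begin{definition}
A \emph{certificate} for $\Sigma$ in an ordered space $K$ is a list of vectors $y^1,\dots,y^{n+p}\in K^n$ such that, with $h=y^1+\dots+y^n$, the following hold.
\begin{enumerate}
\item[(C1)] For each $i$, all entries of $y^i$ lie in $[0,y^i_1]$, and they satisfy in $\Gamma(K,y^i_1)$ the conditions of $\Sigma$ involving $\oplus$ or $\neg$.
\item[(C2)] $h_1>0$, and $h_a=h_b$ whenever $x_a=\tau(x_b)$ is in $\Sigma$.
\item[(C3)] If $x_a\ne x_b$ is in $\Sigma$, then $y^i_a\ne y^i_b$ for some $i$.
\item[(C4)] For each $i$ and each $q\in\Q^T$, if $\sum_{a\in T}q_ah_a\ge0$, then $\sum_{a\in T}q_ay^i_a\ge0$.
\end{enumerate}
\end{definition}

The bound on the number of vectors will come from Carath\'eodory's theorem, as in the small model arguments of probability logic \cite{FHM}.

\begin{lemma}\label{certificate}
For a flat system $\Sigma$, the following are equivalent:
\begin{enumerate}
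\item $\Sigma$ has a solution in a nontrivial $\tau$-linear SMV-algebra.
\item $\Sigma$ has a certificate in $\K$.
\item $\Sigma$ has a solution in a nontrivial homomorphic image of some $D_\varphi(\mathbf M)$ with at most $n+p$ weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Let $g_1,\dots,g_n$ be a solution, and take $G$, $u$, $H$ as in Lemma \ref{known}. Passing to divisible hulls, we may assume that $G$ and $H$ are $\Q$-vector spaces. Embed the lattice ordered group $G$ into a product $E=\prod_{\omega\in\Omega}G_\omega$ of ordered spaces. By Lemma \ref{riesz}, $\tau$ extends to a positive map $\sigma:E\to H'$, where $H'\supseteq H$ is an ordered space.

Partition $\Omega$ into finitely many classes $\Omega_l$ according to the set of pairs $(b,c)$ with $g_b(\omega)+g_c(\omega)\le u(\omega)$. Let $\sigma_l(g)$ be the value of $\sigma$ at the element which agrees with $g$ on $\Omega_l$ and is zero elsewhere. The maps $\sigma_l:G\to H'$ are positive and add up to $\tau$. Put
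\[
z^l=(\sigma_l(g_1),\dots,\sigma_l(g_n)),\qquad
h=\sum_lz^l=(\tau(g_1),\dots,\tau(g_n)).
\]
If $g_a=g_b\oplus g_c$, then either $g_a=g_b+g_c\le u$ throughout $\Omega_l$, or $g_a=u\le g_b+g_c$ throughout $\Omega_l$. These relations pass to $z^l$, and so do $0\le g_a\le u$ and relations $g_a=u-g_b$. Thus each $z^l$ satisfies (C1). Clearly $h$ satisfies (C2). For $a\in T$ we have $h_a=g_a$, so $z^l$ satisfies (C4) by the positivity of $\sigma_l$.

Embed the $\Q$-span of the entries of all the $z^l$ into $\K$. By Carath\'eodory's theorem for cones, which holds over any ordered field, $h$ is a combination of at most $n$ of the $z^l$ with nonnegative coefficients in $\K$. Let $y^1,\dots,y^n$ be the summands, padded with zero vectors. Multiplication of a vector by a nonnegative scalar preserves (C1) and (C4).

Finally, for each inequation $x_a\ne x_b$ choose $\omega$ with $g_a(\omega)\ne g_b(\omega)$. The vector $(g_1(\omega),\dots,g_n(\omega))$ satisfies (C1) and (C4). Embedding the span of its entries into $\K$, we obtain the remaining $p$ vectors, and (C3) holds.

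(2)$\Rightarrow$(3). Dividing all vectors by $h_1$, we may assume that $h_1=1$. Discard the zero vectors, and number the others $y^1,\dots,y^m$ so that $h=y^1+\dots+y^k$. Let $W$ be the $\Q$-span of $\{h_a:a\in T\}$. By (C4), the assignment $h_a\mapsto y^i_a$ defines a positive map $W\to\K$. It is nonzero since $y^i_1>0$, and the first $k$ of these maps add up to the inclusion. Let $\chi_1,\dots,\chi_m$ be the surjective extensions given by Theorem \ref{extension}, and consider the system of $m$ weights $\varphi=(\chi_1,\dots,\chi_k,0,\dots,0)$.

A positive map between chains preserves the lattice operations. Hence
\[
\theta:\mathbf M^m\to\mathbf B=\prod_{i=1}^m\Gamma(\K,\chi_i(1)),\qquad
\theta(x)=(\chi_i(x_i))_i,
\]
is an MV-homomorphism. It is surjective, since a preimage under $\chi_i$ can be truncated to $[0,1]$. On $\mathbf B$ define
\[\tau_B(z)=(\chi_i(z_1+\dots+z_k))_i.\]
Then $\theta\tau=\tau_B\theta$, so $(\mathbf B,\tau_B)$ is a nontrivial homomorphic image of $D_\varphi(\mathbf M)$. Put $g_a=(y^i_a)_i$. By (C1) and (C3), these elements satisfy the conditions of $\Sigma$ not involving $\tau$. If $x_a=\tau(x_b)$ is in $\Sigma$, then
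\[\tau_B(g_b)=(\chi_i(h_b))_i=(\chi_i(h_a))_i=g_a.\]

(3)$\Rightarrow$(1). Homomorphic images of $\tau$-linear algebras are $\tau$-linear.
\end{proof}

\begin{theorem}\label{representation}
The class of $\tau$-linear SMV-algebras is $\mathsf{ISP}_{\mathsf U}\mathsf H(\mathcal W)$. In particular, every subdirectly irreducible SMV-algebra belongs to this class, and $\mathcal W$ generates $\SMV$.
\end{theorem}

\begin{proof}
The operators $\mathsf H$, $\mathsf P_{\mathsf U}$ and $\mathsf S$ preserve $\tau$-linearity. Conversely, by Lemma \ref{certificate}, every finite part of the diagram of a $\tau$-linear algebra is satisfiable in $\mathsf H(\mathcal W)$. So the algebra embeds into an ultraproduct of members of $\mathsf H(\mathcal W)$. The rest follows from Lemma \ref{known}(2).
\end{proof}

In contrast with the case of SMMV-algebras, the operator $\mathsf H$ is needed even for subdirectly irreducible algebras.

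\begin{example}
Let $H=\R\times_{\rm lex}\R$, $u=(1,0)$, $\varepsilon=(0,1)$ and $\mathbf C=\Gamma(H,u)$. Take the weights $\varphi_1(r,r')=(r/2,r')$ and $\varphi_2(r,r')=(r/2,0)$, and factor $D_\varphi(\mathbf C)$ by the ideal $\{x:\tau(x)=0\}$. In the quotient $\tau$ is faithful and its image is isomorphic to $\mathbf C$. So the quotient is subdirectly irreducible by \cite[Theorem 3.4]{DKM}. The classes $x$ of $(0,u)$ and $y$ of $(\varepsilon,\varepsilon)$ satisfy $x\ne0$, $\tau(y)\ne0$ and $x\wedge\tau(y)=0$. This cannot happen in $\mathsf{ISP}_{\mathsf U}(\mathcal W)$.
\end{example}

We now assemble $\mathcal W$ into one $\tau$-linear algebra. Fix a linear order on the set of all weight systems on $\K$. Let $Z=\prod_\varphi\{1,\dots,m_\varphi\}$, where $m_\varphi$ is the length of $\varphi$. Let $\mathbf U$ be the MV-algebra of all functions $Z\to M$ that depend on finitely many coordinates. It is a Boolean power of $\mathbf M$. If $f$ depends only on the coordinates $\varphi^1<\dots<\varphi^r$, let $\tau(f)$ be the constant function with value
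\[
\sum_{i_1,\dots,i_r}\varphi^1_{i_1}\circ\dots\circ\varphi^r_{i_r}\bigl(f(i_1,\dots,i_r)\bigr).
\]
The weights of each system add up to the identity, so inserting an unused coordinate does not change this value.

\begin{theorem}\label{generator}
$(\mathbf U,\tau)$ is an SMV-algebra with $\tau(\mathbf U)\cong\mathbf M$, and it generates $\SMV$.
\end{theorem}

\begin{proof}
For fixed $\varphi^1<\dots<\varphi^r$, the compositions displayed above form a weight system. So the functions depending only on these coordinates form a subalgebra isomorphic to a member of $\mathcal W$, and $(\mathbf U,\tau)$ is the directed union of these subalgebras. Taking $r=1$, we see that every member of $\mathcal W$ occurs. Now apply Theorem \ref{representation}.
\end{proof}

\section{The variety of SMV-algebras is decidable}

By Lemma \ref{certificate}, we have to decide whether a certificate exists. The difficulty is that (C4) quantifies over the rationals. We first show that questions of rationality are really present in $\SMV$.

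\begin{example}\label{sqrt}
Let $0<r<1$ be rational. Using the terms $\tr{\ell}$, we can write as a quasi equation the statement
\begin{quote}
if $x$ and $y$ are Boolean and $\tau(x\wedge\tau(x))=\tau(y\wedge\tau(y))=r$, then $\tau(x)=\tau(y)$.
\end{quote}
It holds in $\SMV$ if and only if $\alpha=\sqrt r$ is rational.

Let $\alpha$ be rational, and work in a subdirectly irreducible algebra. For Boolean $x$, the map $h\mapsto\tau(x\wedge h)$ extends to a positive endomorphism $f$ of the divisible hull of $H$, and the premise says that $f(f(u))=\alpha^2u$. If $f(u)>\alpha u$, then $f(f(u))\ge\alpha f(u)>\alpha^2u$. The case $f(u)<\alpha u$ is excluded in the same way. So $\tau(x)=\alpha u$, and likewise $\tau(y)=\alpha u$.

Let $\alpha$ be irrational, and choose a $\Q$-linear $\lambda:\R\to\R$ with $\lambda(1)=0$ and $\lambda(\alpha)=1$. Then $g(z)=z+\lambda(z_0)t$ is an order automorphism of the group $\K$. The map $\psi(z)=g(\alpha g^{-1}(z))$ satisfies $\psi(1)=\alpha+t$ and $\psi(\psi(1))=r$. The weight systems $(\alpha,1-\alpha)$ and $(\psi,\mathrm{id}-\psi)$ therefore give Boolean elements of $\mathbf U$ which refute the statement.
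\end{example}

A subspace of $\R^d$ is \emph{rational} if it is spanned by rational vectors. For $E\subseteq\R^d$, let $\hull E$ be the least rational subspace containing $E$.

\begin{definition}
An instance of the \emph{hull problem} consists of a quantifier-free formula $\Phi(X)$ of the language of ordered rings and, for $j=1,\dots,J$, a vector $c_j(X)$ and a finite set of vectors $E_j(X)$, all of length $d$. The polynomials in $\Phi$ and the entries of the vectors are integer polynomials of degree at most $2$ in the tuple $X$. A \emph{solution} is a real tuple $X$ such that $\Phi(X)$ holds and $c_j(X)\in\hull E_j(X)$ for all $j$.
\end{definition}

\begin{lemma}\label{reduction}
The existence of a certificate in $\K$ reduces in polynomial time to the existence of a solution of the hull problem.
\end{lemma}

\begin{proof}
The entries of a certificate span an ordered space of dimension at most $e=n(n+p)$. So we may look for a certificate in the lexicographic power $\R^e$ instead of $\K$. Then (C1)--(C3) become a quantifier-free formula of polynomial size in $e^2$ real unknowns.

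Let $d=|T|$ and fix $i$. Let $Y$ and $Y'$ be the $e\times d$ matrices with columns $h_a$ and $y^i_a$ respectively, for $a\in T$. Denote their rows by $Y_k$ and $Y'_l$. For $1\le k\le e+1$ and $1\le l\le e$, put
\[
E=\{Y_1,\dots,Y_{k-1},Y'_1,\dots,Y'_{l-1}\},\qquad w'=-Y'_l,\qquad
w=\begin{cases}Y_k&\text{if }k\le e,\\ w'&\text{if }k=e+1.\end{cases}
\]
Condition (C4) fails for $i$ exactly when, for some $k$ and $l$, there is a rational $q\perp E$ with $w\cdot q>0$ and $w'\cdot q>0$. The rational vectors orthogonal to $E$ form a dense subset of $(\hull E)^\perp$. By Gordan's theorem of the alternative, there is no such $q$ iff some convex combination of $w$ and $w'$ is orthogonal to $(\hull E)^\perp$, that is, iff
\[\lambda w+(1-\lambda)w'\in\hull E\quad\text{for some }\lambda\in[0,1].\]
Taking one new unknown $\lambda$ for each triple $(i,k,l)$, we obtain the required instance.
\end{proof}

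Fix an instance of the hull problem, of size $\nu$. For a tuple $R=(R_1,\dots,R_J)$ of rational subspaces of $\R^d$, let
\[
S_R=\{X:\Phi(X),\ c_j(X)\in R_j\text{ and }E_j(X)\subseteq R_j\text{ for all }j\}.
\]
Call $X\in S_R$ \emph{generic} if $\hull E_j(X)=R_j$ for all $j$. A generic point is a solution.

For $N\subseteq S_R$, let $L(N)$ be the tuple whose $j$th entry is the real span of $\bigcup_{X\in N}E_j(X)$. Call a tuple $L=(L_1,\dots,L_J)$ \emph{stable} if there is an open ball $B$ meeting $S_R$ such that $L(S_R\cap B')=L$ for every open ball $B'\subseteq B$ meeting $S_R$.

\begin{lemma}\label{stable}
{\rm (1)} There are finitely many stable tuples.

{\rm (2)} For each $X\in S_R$ there is a stable $L$ with $E_j(X)\subseteq L_j$ for all $j$.

{\rm (3)} If some stable $L$ has $\hull L_j=R_j$ for all $j$, then $S_R$ has a generic point.
\end{lemma}

\begin{proof}
The semialgebraic set $S_R$ is a finite union of connected analytic submanifolds $N_l$ \cite[Proposition 2.9.10]{BCR}. By the identity theorem, $L(O)=L(N_l)$ for every nonempty open subset $O$ of $N_l$.

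Let $B$ be an open ball meeting $S_R$. Some $N_l$ is dense in a nonempty open subset of $S_R\cap B$. Being locally closed, it contains a nonempty open subset of $S_R\cap B$. So there is a ball $B'\subseteq B$ with $\emptyset\ne S_R\cap B'\subseteq N_l$, and $B'$ witnesses that $L(N_l)$ is stable.

It follows that every stable tuple is one of the $L(N_l)$, which proves (1). It also follows that the points satisfying (2) are dense in $S_R$. By (1) they form a closed subset of $S_R$, so (2) holds.

For (3), write $L=L(N_l)$. If $R'\subsetneq R_j$ is rational, then $L_j\not\subseteq R'$. Hence $\{X\in N_l:E_j(X)\subseteq R'\}$ is closed and nowhere dense in $N_l$. There are countably many pairs $(j,R')$. By Baire's theorem some point of $N_l$ avoids all these sets, and this point is generic.
\end{proof}

We use the following three results on real algebraic and parallel computation.

\smallskip
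(A) (Renegar \cite[Part I, Theorems 1.1 and 1.2]{Re}.) Fix a bound on the number of quantifier blocks. Consider a prenex formula in $k$ variables with at most $D\ge2$ integer polynomials, of degree at most $D$ and coefficient length at most $\beta$. Over $\R$ it is equivalent to a quantifier-free formula with at most $D'=D^{k^{O(1)}}$ polynomials, of degree at most $D'$ and coefficient length at most $\beta D'$. This formula, or the truth value in the case of a sentence, can be computed in parallel time polynomial in $k$, $\log D$, $\log\beta$ and the depth of the Boolean part. The number of processors is polynomial in $\beta D'$ and the size of the Boolean part.

(B) (Neff \cite{Ne}.) Approximating all roots of an integer polynomial to a given number of bits is in the class NC.

(C) (Fortune and Wyllie \cite{FW}.) A problem solvable in polynomial time by a parallel random access machine, with exponentially many processors, is in PSPACE.
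\smallskip

We represent a subspace by the matrix of the orthogonal projection onto it. For a rational subspace this matrix is rational. Below, \emph{exponential} means at most $2^{\nu^{O(1)}}$, with constants independent of the instance and of $R$.

\begin{lemma}\label{candidates}
Let the entries of $R$ have length at most $\beta$. One can compute a set $\mathcal C(R)$ of rational subspaces which contains $\hull L_j$ for every stable $L$ and every $j$. It has exponentially many members, and the length of their entries is at most $\beta$ times an exponential. The computation takes parallel time polynomial in $\nu$ and $\log\beta$.
\end{lemma}

\begin{proof}
The equality $L(S_R\cap B')=L$ says that, for all vectors $z_1,\dots,z_J$,
\[
\bigwedge_j z_j\perp L_j\quad\Longleftrightarrow\quad
\forall X\in S_R\cap B'\ \bigwedge_j z_j\perp E_j(X).
\]
So the set of entries of the matrices of stable tuples is defined by a formula with a bounded number of quantifier blocks, and with polynomially many variables and polynomials, all of bounded degree. By Lemma \ref{stable}(1) this set is finite. Apply (A), and let $f$ be the product of the nonzero univariate polynomials in the output. Every element of the set is a root of $f$, since otherwise the set would contain an interval.

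Thus each $L_j$ is spanned by vectors whose coordinates are roots of $f$. The span of all Galois conjugates of these vectors is defined over $\Q$, so their complex span is the complexification of $\hull L_j$. Hence $\hull L_j$ is spanned by the real and imaginary parts of $d$ vectors of $\mathbb C^d$ whose coordinates are roots of $f$.

There are finitely many real subspaces of this form. The set of entries of their matrices is again defined by a formula with a bounded number of blocks and polynomially many variables and polynomials, now of exponential degree. As before, (A) gives a nonzero integer polynomial $g$ vanishing on this set.

The degrees of $f$ and $g$ are exponential, and their coefficient lengths are at most $\beta$ times an exponential. A rational root of $g$ is an integer divided by the leading coefficient of $g$. So all rational roots are found by (B), rounding and exact substitution, and their lengths obey a bound of the same form. Let $\mathcal C(R)$ consist of the ranges of the symmetric idempotent $d\times d$ matrices whose entries are rational roots of $g$. There are at most $(\deg g)^{d^2}$ of these. Apart from (A) and (B), we have used only integer, polynomial and matrix arithmetic, which is in NC. This gives the time bound.
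\end{proof}

\begin{lemma}\label{hull}
The hull problem is in {\rm PSPACE}.
\end{lemma}

\begin{proof}
A \emph{refinement} of $R$ is a pair $(j,R')$ with $R'\in\mathcal C(R)$ and $R'\subsetneq R_j$. Starting from $R=(\R^d,\dots,\R^d)$, run the following procedure.
\begin{quote}
If some $X\in S_R$ satisfies $E_j(X)\not\subseteq R'$ for every refinement $(j,R')$, accept. Otherwise, for each refinement $(j,R')$, call the procedure with $R_j$ replaced by $R'$, and accept if one of these calls accepts.
\end{quote}

Suppose that the test succeeds at some $R$, with witness $X$. Choose $L$ for $X$ by Lemma \ref{stable}(2). No pair $(j,\hull L_j)$ is a refinement, so $\hull L_j=R_j$ for all $j$. By Lemma \ref{stable}(3), a solution exists.

Conversely, let $X$ be a solution. It lies in $S_R$ at the start. If $X\in S_R$ and the test fails, then $E_j(X)\subseteq R'$ for some refinement $(j,R')$. Then $c_j(X)\in\hull E_j(X)\subseteq R'$, so $X$ lies in the set belonging to one of the calls. Each call decreases $\sum_j\dim R_j$, so the procedure accepts.

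The recursion has depth at most $dJ$. By Lemma \ref{candidates}, each level multiplies the number of calls and the length of the entries by at most a fixed exponential factor. Both therefore remain exponential. Each test is an existential sentence with polynomially many variables, exponentially many polynomials of degree at most $2$, and a Boolean part of polynomial depth. By (A) it takes polynomial parallel time. Running the calls of each level simultaneously, we solve the problem in polynomial parallel time, and (C) applies.
\end{proof}

\begin{theorem}\label{decidable}
The universal theory of $\SMV$ is decidable in polynomial space. In particular, so are its equational and quasi equational theories.
\end{theorem}

\begin{proof}
By running through the truth assignments to the atomic formulas, it suffices to decide whether a finite system of equations and inequations is satisfiable in $\SMV$. Since $\SMV$ is closed under products, the inequations can be treated one at a time. A system with one inequation is satisfiable iff it is satisfiable in a subdirectly irreducible algebra, and hence iff it is satisfiable in a nontrivial $\tau$-linear algebra. Make the system flat, and apply Lemmas \ref{certificate}, \ref{reduction} and \ref{hull}.
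\end{proof}

\section{Standard SMV-algebras}

Let $\mathcal S$ be the variety generated by the standard SMV-algebras. By \cite[Theorem 5.4]{DKM} it contains all SMMV-algebras. We show that it is a proper subvariety of $\SMV$, and we prove a lower complexity bound for both varieties.

Let $(\mathbf A,\tau)$ be nontrivial and $\tau$-linear, with $G$, $u$, $H$ as in Lemma \ref{known}. Let $\st:H\to\R$ be the unique positive map with $\st(u)=1$, and put $s=\st\circ\tau$. In a standard algebra, $\st$ is injective.

\begin{lemma}\label{product}
For all $x,y\in A$ we have $s(x\odot\tau(y))\le s(x)s(y)\le s(x\wedge\tau(y))$.
\end{lemma}

\begin{proof}
Let $h=\tau(y)$, and let $0\le p\le q$ be integers with $q>0$. If $qh\le pu$, then
\[q(x+h-u)\le qx-(q-p)u\le px,\]
so $q(x\odot h)\le px$. If $pu\le qh$, then $px\le q(x\wedge h)$. Apply $s$, and let $p/q$ tend to $s(y)$ from above and from below respectively. If $s(y)=1$, use $p=q$ in the first case, and if $s(y)=0$, use $p=0$ in the second.
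\end{proof}

For integers $0<p<q$ define
\[
\delta_{p,q}(x,y)=\tr{p-q\tau(x)}\wedge\tr{q\tau(x\odot\tau(y))-p\tau(y)}.
\]
By Lemma \ref{product}, either $qs(x)\ge p$ or $qs(x\odot\tau(y))\le ps(y)$. Hence
\begin{equation}\label{infinitesimal}
\st(\delta_{p,q}(x,y))=0
\end{equation}
in every nontrivial $\tau$-linear algebra. In particular, $\mathcal S$ satisfies $\delta_{p,q}=0$.

\begin{theorem}\label{nfb}
{\rm (1)} None of the equations $\delta_{p,q}=0$ holds in $\SMV$. Hence $\mathcal S\ne\SMV$.

{\rm (2)} Every first-order sentence true in all standard SMV-algebras is true in some SMV-algebra outside $\mathcal S$. Hence $\mathcal S$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
(1) Let $H=\R\times_{\rm lex}\R$, $u=(1,0)$ and $\varepsilon=(0,1)$. For reals $0<a<b<1$, put $\psi(r,r')=(ar,br')$ and
\[\mathbf B(a,b)=D_{(\psi,\,\mathrm{id}-\psi)}(\Gamma(H,u)).\]
Take $x=(u,0)$ and $y=(\varepsilon,\varepsilon)$. Identifying $H$ with the diagonal, we have $\tau(x)=au$, $\tau(y)=\varepsilon$ and $\tau(x\odot\tau(y))=b\varepsilon$. If $a<p/q<b$, then
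\[\delta_{p,q}(x,y)=(qb-p)\varepsilon>0.\]
This proves (1), and it shows that no $\mathbf B(a,b)$ belongs to $\mathcal S$.

(2) Fix a transcendental $a\in(0,1)$ and a sequence $b_n<1$ strictly decreasing to $a$. A nonprincipal ultraproduct $\mathbf B$ of the algebras $\mathbf B(a,b_n)$ is a weighted diagonal algebra over $\Gamma(H^*,u)$, where $H^*=\R^*\times_{\rm lex}\R^*$. Its weights are $\psi$ and $\mathrm{id}-\psi$, where $\psi(r,r')=(ar,br')$ and $b\in\R^*$ is infinitely close to $a$.

Since $a$ is transcendental, every nonzero rational polynomial has the same nonzero sign at $a$ and at $b$. So $a\mapsto b$ induces an isomorphism of ordered fields $\Q(a)\to\Q(b)$. Therefore $H^*$ is an ordered vector space over $\Q(a)$, in which multiplication by $a$ is the map $\psi$.

The theory of nontrivial ordered vector spaces over a fixed ordered field has quantifier elimination \cite[Chapter 1, Section 7]{vdD}. Hence $(H^*,u)$ and $(\R,1)$ are elementarily equivalent as ordered $\Q(a)$-spaces with a constant. The same formulas define $\mathbf B$ in the first structure and the standard algebra $D_{(a,1-a)}([0,1])$ in the second. So a sentence true in all standard algebras holds in $\mathbf B$. By \L o\'s's theorem it holds in some $\mathbf B(a,b_n)$.
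\end{proof}

The algebras $\mathbf B(a,b)$ have just one order of infinitesimals. One might therefore hope that finitely many orders always suffice to refute an equation. They do not.

\begin{theorem}\label{dcc}
The equation
\begin{equation}\label{dcceq}
\bigl(\delta_{1,2}(x,y)\ominus\tau(z)\bigr)\wedge\tr{2\tau(z\odot\tau(w))-\tau(w)}=0
\end{equation}
holds in every SMV-algebra with the descending chain condition on congruences, but it does not hold in $\SMV$.
\end{theorem}

\begin{proof}
The chain condition passes to quotients. So for the first claim suppose that \eqref{dcceq} fails in a subdirectly irreducible algebra. For $a,b\in\tau(A)$, write $a\ll b$ if $na\le b$ for all $n$, and put $f(a)=\tau(z\odot a)$. If $na\le b$, then $n(z\odot a)\le z\odot b$. Hence $a\ll b$ implies $f(a)\ll f(b)$.

Let $h=\tau(w)$. The failure of \eqref{dcceq} gives $h<2f(h)$, so $h>0$. It also gives $\tau(z)<\delta_{1,2}(x,y)$, so $f(1)=\tau(z)\ll1$ by \eqref{infinitesimal}. Put $b_0=1$ and $b_{k+1}=f(b_k)$. By induction, $b_{k+1}\ll b_k$ for all $k$.

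We have $h\ll b_0$, because $h<2f(h)\le2f(1)$. If $h\ll b_k$, then $f(h)\ll b_{k+1}$, and so $h\ll b_{k+1}$. Thus all $b_k$ are nonzero. The ideals they generate are closed under $\tau$ and strictly decreasing, so the chain condition fails.

For the second claim, let $c_\gamma$ be $1/3$ for $\gamma\le0$, $2/3$ for $0<\gamma<3$, and $1/6$ for $\gamma\ge3$. Let $\pi(\gamma)=\max(\gamma,2+\gamma/3)$. On $\K$ define
\[
\varphi_1(x)=\sum_\gamma c_\gamma x_\gamma t^\gamma,\qquad
\varphi_2(x)=\frac23\sum_\gamma x_\gamma t^{\pi(\gamma)},\qquad
\varphi_3=\mathrm{id}-\varphi_1-\varphi_2.
\]
In the three ranges of exponents, $\varphi_3$ multiplies the leading term by $2/3$, $1/3$ and $1/6$ respectively. So $\varphi$ is a weight system. In $D_\varphi(\mathbf M)$ take
\[x=(1,0,0),\quad y=(t,t,t),\quad z=(0,1,0),\quad w=(t^3,t^3,t^3).\]
Then $\delta_{1,2}(x,y)=t/3$, $\tau(z)=2t^2/3$ and $\tau(z\odot\tau(w))=2t^3/3$. The left side of \eqref{dcceq} equals $t^3/3$.
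\end{proof}

Recall that $\exists\R$ and $\forall\R$ are the classes of problems reducible in polynomial time to the existential and to the universal theory of the real field. In the next proof, equations are replaced by strict inequalities through repeated squaring, as in \cite{SS}.

\begin{theorem}\label{hard}
Every variety $\mathcal V$ with $\mathcal S\subseteq\mathcal V\subseteq\SMV$ has a $\forall\R$-hard equational theory.
\end{theorem}

\begin{proof}
By \cite{AAM}, it is $\exists\R$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution in $[1/2,2]$. Divide the unknowns by $4$ and name the products. We obtain a system in unknowns $\xi\in[0,1]^n$ with conditions $\xi_a\xi_b=\xi_c$ and $\ell(\xi)\le0$. Here each $\ell$ is an affine form in at most three unknowns with bounded integer coefficients.

Let $\rho$ be the minimum over $[0,1]^n$ of the largest of the numbers $0$, $|\xi_a\xi_b-\xi_c|$ and $\ell(\xi)$. The system is solvable iff $\rho=0$. By (A), $\rho$ is a root of a nonzero integer polynomial with coefficients of exponential length. By Cauchy's bound, there is $k$, given by a fixed polynomial in the size of the system, such that $\rho\le2^{-2^k}$ implies $\rho=0$.

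In the variables $x_1,\dots,x_n,e_0,\dots,e_k$ consider the inequalities
\begin{gather*}
2\tau(e_0)<1,\qquad \tau(e_{i+1})<\tau(e_i\odot\tau(e_i))\quad(i<k),\\
\ell(\tau(x_1),\dots,\tau(x_n))<\tau(e_k),\\
\tau(x_c)-\tau(x_a\odot\tau(x_b))<\tau(e_k),\qquad
\tau(x_a\wedge\tau(x_b))-\tau(x_c)<\tau(e_k),
\end{gather*}
where the last two lines range over the conditions of the system. Let $\vartheta$ be the meet of the terms $\tr{\text{right side}-\text{left side}}$. It has polynomial size.

Suppose that $\vartheta=0$ fails in $\mathcal V$. Then all the inequalities hold for some elements of a subdirectly irreducible algebra. Lemma \ref{product} gives $s(e_{i+1})\le s(e_i)^2$, so $s(e_k)\le2^{-2^k}$. By the same lemma, the point $\xi_a=s(x_a)$ satisfies each condition with error at most $s(e_k)$. Hence $\rho=0$.

Conversely, let $\xi$ solve the system. The step functions $[0,1]\to[0,1]$, with the integral as $\tau$, form a standard SMV-algebra. Let $x_a$ be the characteristic function of an interval of length $\xi_a$. Let $e_i$ be that of an interval of length $\varepsilon_i$, where $\varepsilon_0=1/4$ and $\varepsilon_{i+1}=\varepsilon_i^2/2$. When $x$ is a characteristic function, both inequalities of Lemma \ref{product} are equalities. So all the displayed inequalities hold, and $\vartheta=0$ fails in $\mathcal S$.
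\end{proof}

\begin{remark}
The proof of \cite[Theorem 5.5]{DKM} translates an equation of SMMV-algebras, in polynomial time, into two equations of MV-algebras. Validity of the latter is in coNP \cite[Chapter 9]{CDM}. By Theorem \ref{hard}, no such translation exists for $\SMV$ unless $\mathrm{NP}=\exists\R$.
\end{remark}

We have not closed the gap between Theorems \ref{decidable} and \ref{hard}. Example \ref{sqrt} shows the kind of arithmetic that a reduction to the real field would have to handle.

\medskip
\noindent\textbf{Problem 1.} Is the equational theory of $\SMV$ in $\forall\R$?

\medskip
\noindent\textbf{Problem 2.} Find an explicit equational basis of $\mathcal S$. By Theorem \ref{nfb}, it must be infinite.

\end{document}
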